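# Critical values of Rankin–Selberg $L$-functions over CM-fields and a beta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grobner and Lin expressing the critical values of $L^S(s,\Pi\times\Pi')$, for $\mathrm{GL}_n\times\mathrm{GL}_{n-1}$ over a CM-field, by Whittaker periods and an explicit power of $2\pi\mathrm i$. Their non-vanishing hypotheses are not needed. We write the archimedean cohomology classes as differential forms on the cone of positive Hermitian matrices. The archimedean factor then splits into a scalar beta integral and a product of Tate integrals.

## Introduction

### Powers of $2\pi\mathrm i$ in rationality theorems

Deligne's conjecture describes a critical $L$-value, up to an algebraic factor, as a period times a specified power of $2\pi\mathrm i$. For $\mathrm{GL}_n\times\mathrm{GL}_{n-1}$, modular symbols provide an automorphic counterpart [Ma, Ra, Gr], but they produce an archimedean zeta integral where the power of $2\pi\mathrm i$ should stand. Sun [Su] proved that this integral is non-zero. Over CM-fields, Grobner and Lin [GL] determined it up to an algebraic factor.

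### Main result: Rankin–Selberg $L$-values and their archimedean factor

Let $F$ be a CM-field of degree $2d$ with Galois closure $F^{Gal}$, and let $n\ge2$. Write $E(\Pi)=\mathbb Q(\Pi)F^{Gal}$, where $\mathbb Q(\Pi)$ is the field of rationality. Let $S$ be a finite set of places containing the archimedean ones and those where the representations below ramify.

**Theorem A.** *Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{GL}_n(\mathbb A_F)$. Let $\Pi'=\Pi_1\boxplus\dots\boxplus\Pi_k$ be an isobaric representation of $\mathrm{GL}_{n-1}(\mathbb A_F)$, fully induced from distinct unitary cuspidal representations. Suppose that $\Pi_\infty$ and $\Pi'_\infty$ are conjugate self-dual and cohomological, and that the tensor product of their coefficient modules carries a non-zero $\mathrm{GL}_{n-1}(F\otimes_{\mathbb Q}\mathbb C)$-invariant linear form. Then, at every critical point $\frac12+m$,*
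$$L^S(\tfrac12+m,\Pi\times\Pi')\sim_{E(\Pi)E(\Pi')}(2\pi\mathrm i)^{mdn(n-1)-\frac12d(n-1)(n-2)}\,p(\Pi)\,p(\Pi')\,\mathcal G(\omega_{\Pi'_f}),$$
*equivariantly under $\mathrm{Aut}(\mathbb C/F^{Gal})$.*

This is [GL, Thm. A], without the three hypotheses on auxiliary central $L$-values imposed there for $m=0$. Dividing two instances of it gives their result on quotients of critical values [GL, Thm. 5.5], again without these hypotheses. Their theorem on Asai $L$-functions, which is an input to their proof of Thm. A, is neither used nor reproved here.

*Remark on the periods.* The statement has content only once the archimedean generators defining $p(\Pi)$ and $p(\Pi')$ are fixed, each independently of the other representation. We use those of [GL, §1.5.3]. See §1.3, and Rem. 1.7 for two normalizations left implicit there.

### Earlier proofs and the present one

The proof in [GL] is global. It uses auxiliary automorphic inductions, Blasius's theorem on Hecke characters, Asai $L$-values and a period relation for isobaric sums.

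Two local approaches have appeared since, both with other generators.

- Li, Liu and Sun [LLS] prove unconditional period relations over all number fields. They combine Sun's theorem and translation functors with a comparison of Rankin–Selberg integrals and open orbit integrals. That comparison is proved in [LLSS] by means of Godement sections.
- Hara, Miyazaki and Namikawa [HMN] evaluate the archimedean factor at complex places; see also Jin–Tian [JT]. They start from the zeta integrals of minimal $K$-types computed by Ishii–Miyazaki [IM], and calculate the cup product in Gelfand–Tsetlin bases.

Our local formula, Thm. 3.2, is thus known up to the choice of generators. What we add is a proof using none of these results. The main observation, Lem. 3.1, is that before the Jacquet integral is applied, the cup product of the two generators is an explicit scalar, a product of powers of minors. Gindikin's gamma integral and Tate's local functional equation then suffice to integrate it.

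The pattern is visible for $n=2$ and trivial coefficients. The form is then $d\big(\bar t/(P+|t|^2)\big)$, its integral over $P>0$ is $-1/t$, and the Jacquet integral is the Fourier transform of $-1/t$.

Several ideas are borrowed. The use of the open orbit comes from [LLSS, LLS], and Step 2 in §3.2 proves a special case of the main identity of [LLSS] by a different argument. The beta integral of §2.2 could be deduced from [LLSS] and Stade's formula [St], and a real analogue is in [DF]. Our induction for it is modelled on the recursions of Jacquet and of [IM]. The coordinates in §2.1 are Lusztig's, cf. [BFZ], and the use of Kostant's cocycles as differential forms goes back to Harder. The global argument in §4 is the standard one [Ma, Ra, Gr]; we repeat it to keep track of the constants.

## 1. Preliminaries

### 1.1. Number fields, measures and Gauss sums

The discriminant $D_F$ has sign $(-1)^d$ and is a square in $F^{Gal}$. Hence
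$$\mathrm i^d|D_F|^{-1/2}\in F^{Gal}.\tag{1.1}$$

Let $\psi$ be Tate's character of $F\backslash\mathbb A_F$. At a complex place it is $e^{-2\pi\mathrm i(z+\bar z)}$. There we put $|z|_{\mathbb C}=z\bar z$, let $dz$ be twice the Lebesgue measure, and set $d^\times z=dz/|z|_{\mathbb C}$.

We give $F\backslash\mathbb A_F$ and every $\mathcal O_v$ volume $1$. So $F_\infty$ carries the measure $|D_F|^{-1/2}\prod_v dz_v$. Unipotent groups carry the product measures in their matrix entries.

For $\sigma\in\mathrm{Aut}(\mathbb C)$, define $t_\sigma\in\widehat{\mathbb Z}^\times$ by $\sigma(\psi_f(x))=\psi_f(t_\sigma x)$. The Gauss sum $\mathcal G(\chi_f)$ of an algebraic Hecke character is non-zero, and a change of variables gives
$$\sigma(\mathcal G(\chi_f))=\sigma(\chi_f(t_\sigma))\,\mathcal G({}^\sigma\chi_f).\tag{1.2}$$

### 1.2. Groups and cones

Put $r=n-1$ and $e_k=k(k-1)/2$. In $\mathrm{GL}_k$, let $N_k$ be the upper unipotent subgroup and $B_k^-$ the lower triangular subgroup. For $u\in N_k$ write $\psi(u)=\psi(\sum_i u_{i,i+1})$. We embed $\mathrm{GL}_r$ in $\mathrm{GL}_n$ by $h\mapsto\tilde h=\mathrm{diag}(h,1)$. Groups are over $\mathbb C$ unless indicated otherwise.

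Put $\rho_i=\frac{n+1}2-i$ for $i\le n$ and $\rho'_j=\frac n2-j$ for $j\le r$. For triangular $b$ write $b^\alpha=\prod b_{ii}^{\alpha_i}$ and $|b|_{\mathbb C}^\alpha=\prod|b_{ii}|_{\mathbb C}^{\alpha_i}$. A scalar added to $\alpha$ is added to each coordinate.

Let $\Omega_k=\mathrm{GL}_k(\mathbb C)/U(k)$ be the cone of positive definite Hermitian matrices. The action is $P\mapsto gPg^*$, and an invariant measure is
$$d^\times P=(\det P)^{-k}\prod_i dP_{ii}\prod_{i>j}d\,\mathrm{Re}P_{ij}\;d\,\mathrm{Im}P_{ij}.$$
Each $P$ is uniquely $yay^*$ with $y$ lower unipotent and $a$ positive diagonal. We set $\Delta_\alpha(P)=a^\alpha$. This is a product of powers of the leading principal minors of $P$.

### 1.3. Cohomological representations and their generators

Let $V_\mu$ be the irreducible algebraic representation of $\mathrm{GL}_n$ of highest weight $\mu$, with its $\mathbb Q$-structure and a rational highest weight vector $\mathbf v$. Put $\ell=\mu+\rho$.

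At a complex place, the coefficient module of a representation as in Thm. A has the form $\mathcal E_\mu=V_\mu\otimes V_\mu$, with $g$ acting by $g\otimes (g^*)^{-1}$. The local representation is unitarily induced from the characters $(\bar z/|z|)^{2\ell_i}$, cf. [Cl, §3]. It is therefore the space $I_\mu$ of smooth functions with
$$f(bg)=b^{-\mu-2\rho}\,\bar b^{\,\mu}f(g),\qquad b\in B_n^-.$$

For an $\mathcal E_\mu$-valued form $\eta$ on $\Omega_n$, let $g^\star\eta$ be its pull-back by $g$, followed by $g^{-1}$ on the coefficients. We call the coordinates of $g\mapsto(g^\star\eta)_{P=1}$ the *components* of $\eta$. This is the usual identification of forms with relative Lie algebra cochains [BW, VII.2]. With $P=yay^*$, define
$$\omega_\mu=(y\mathbf v\otimes\mathbf v)\bigwedge_{i>j}dy_{ij}.\tag{1.3}$$

This form is pulled back from a holomorphic form of top degree in $y$. So it is closed and descends to $\Omega_n/\mathbb R_{>0}$. An element $b\in B_n^-$ with diagonal part $t$ replaces $y$ by $byt^{-1}$, whence $b^\star\omega_\mu=b^{-\mu-2\rho}\,\bar b^{\,\mu}\omega_\mu$. Thus $\omega_\mu$ is a cocycle of degree $e_n$ with components in $I_\mu$.

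For $\epsilon>0$ put
$$\omega_{\mu,\epsilon}=\Delta_{-\epsilon\rho}\,\omega_\mu,\qquad \mathbf W^\pm_{\mu,\epsilon}=\int_{N_n}\psi(u)^{\mp1}\,u^\star\omega_{\mu,\epsilon}\,du.\tag{1.4}$$
Componentwise these are Jacquet integrals. We use their basic properties [Wa, Thm. 15.4.1]: for $\epsilon>0$ the Jacquet integral of any smooth section $f$ converges absolutely, and it extends to a jointly continuous function of $\epsilon\in\mathbb C$ and $f|_{U(n)}$, entire in $\epsilon$. We write $\mathbf W^\pm_\mu$ for the value of (1.4) at $\epsilon=0$.

**Lemma 1.5.** *Let $f$ and $W$ be corresponding components of $\omega_{\mu,\epsilon}$ and $\mathbf W^\pm_{\mu,\epsilon}$. Let $\nu>0$, and let $a$ range over the positive diagonal matrices. For fixed $\epsilon>0$,*
$$\int_{N_n}|f(ua)|\,du\ll|a|_{\mathbb C}^{(1-\epsilon)\rho},\qquad |W(a)|\ll|a|_{\mathbb C}^{(1-\epsilon)\rho}\prod_{k<n}(1+a_k/a_{k+1})^{-\nu}.$$
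*The second bound holds uniformly for $0\le\epsilon\le1$ if its first factor is replaced by $(\max_k a_k^{\pm1})^C$, with $C$ independent of $\nu$.*

*Proof.* The substitution $u\mapsto aua^{-1}$ gives the first bound for any smooth section, and hence the second with $\nu=0$. By joint continuity, the Jacquet integral is bounded by a fixed $C^j$-norm on $U(n)$, uniformly for $0\le\epsilon\le1$. Right translation by $a$ increases this norm at most polynomially, which gives the uniform bound with $\nu=0$.

Now apply these bounds to derivatives of $f$. Differentiating along the matrix unit $E_{k,k+1}$ multiplies $W(a)$ by a non-zero constant times $a_k/a_{k+1}$. ∎

If $\Pi$ has weights $(\mu_v)_{v\mid\infty}$, the generator of the bottom-degree cohomology of its archimedean Whittaker model is
$$[\Pi_\infty]=|D_F|^{-e_n/2}\bigwedge_{v\mid\infty}\mathbf W^+_{\mu_v}.\tag{1.6}$$
The same definitions apply to $\Pi'$, with $r,\mu',\rho',\ell',\mathbf v'$ in place of $n,\mu,\rho,\ell,\mathbf v$.

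**Remark 1.7.** The generator of [GL, §1.5.3] is the Jacquet integral of the class that corresponds to $1\otimes\dots\otimes1$ under [BW, Thm. III.3.3]. That isomorphism is evaluation at the identity, followed by Kostant's theorem, and the value of (1.3) at $P=1$ is Kostant's cocycle. Left translation by the long Weyl element turns the upper triangular model of [GL], with its ordering of the characters, into $I_\mu$. So (1.6) is their generator.

Two normalizations are implicit in [GL]. We scale Kostant's cocycle rationally, and we use the measure of §1.1 on $N_n(F_\infty)$. These choices match their Galois-equivariant treatment of Eisenstein series in [GL, §2]. With the self-dual measure at infinity, the discriminant would disappear from (1.6), and by (1.1) the formula of Thm. A would acquire the factor $\mathrm i^{d(n-1)}$.

### 1.4. Whittaker periods and relations of algebraicity

Let $S_n=\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(\mathbb A_F)/(\mathbb C^\times U(n))^d$ and $\mathcal E=\bigotimes_v\mathcal E_{\mu_v}$. For $\xi$ in the Whittaker model of $\Pi_f$, let $\eta_\xi$ be the closed form on $S_n$, with components in $\Pi$, whose $\psi$-Fourier coefficient is $[\Pi_\infty]\otimes\xi$. For $\Pi'$ the components are Eisenstein series. Put
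$${}^\sigma\xi(g)=\sigma(\xi(\mathbf t_ng)),\qquad \mathbf t_n=\mathrm{diag}(t_\sigma^{1-n},\dots,t_\sigma^{-1},1).$$
The Whittaker periods, constructed in [RS] and [Gr], are non-zero numbers attached to the conjugates of $\Pi$ such that
$$\sigma\big([\eta_\xi]/p(\Pi)\big)=[\eta_{{}^\sigma\xi}]/p({}^\sigma\Pi)\tag{1.8}$$
in the Betti cohomology of $S_n$. The same holds for $\Pi'$.

Let $\mathcal R(\Pi,\Pi')$ be the left side of the relation in Thm. A divided by the right side. It suffices to prove
$$\sigma(\mathcal R(\Pi,\Pi'))=\mathcal R({}^\sigma\Pi,{}^\sigma\Pi')\qquad\text{for }\sigma\in\mathrm{Aut}(\mathbb C/F^{Gal}).\tag{1.9}$$
Indeed, taking $\sigma$ trivial on $E(\Pi)E(\Pi')$ shows that $\mathcal R(\Pi,\Pi')$ lies in this field. Moreover, any $\tau\in\mathrm{Aut}(\mathbb C)$ permutes the embeddings of the CM-field $F$ compatibly with complex conjugation. So $({}^\tau\Pi,{}^\tau\Pi')$ again satisfies our assumptions, with the same critical points, and (1.9) applies to it as well. This is equivariance in the sense of [GL, §1.6].

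A $\sigma$ as in (1.9) fixes every embedding of $F$. It therefore changes neither the coefficient modules nor the generators (1.6).

### 1.5. Critical points

At a complex place put $\ell_{ij}=\ell_i+\ell'_j\in\frac12+\mathbb Z$. By the branching law, a non-zero $\mathrm{GL}_r$-map $\phi_m:V_\mu\otimes V_{\mu'}\to\det^m$ exists if and only if
$$\ell_{ij}>m\ \text{ for } i+j\le n,\qquad \ell_{ij}<m\ \text{ for } i+j>n.\tag{1.10}$$
By assumption, (1.10) holds for $m=0$.

Up to an exponential, the local $L$-factor is $\prod\Gamma(s+|\ell_{ij}|)$. Thus $\frac12+m$ is critical exactly when $|m|<|\ell_{ij}|$ for all $i,j$ at all places. Fix such an $m$. Then both $\phi_m$ and $\phi_{-m}$ exist, and we choose them over $\mathbb Q$. The pairing
$$T_m=\phi_m\otimes\phi_{-m}:\mathcal E_\mu\otimes\mathcal E_{\mu'}\to\mathbb C$$
transforms under $h\in\mathrm{GL}_r(\mathbb C)$ by $|\det h|_{\mathbb C}^m$.

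## 2. Two elementary integrals

### 2.1. Corner minors

For $g\in\mathrm{GL}_n$, let $M_{k,c}(g)$ be the minor with rows $1,\dots,k$ and columns $c+1,\dots,c+k$, with $M_{0,c}=1$. Put $M_k=M_{k,n-k}$ and $M'_k=M_{k,r-k}$. For $\alpha\in\mathbb Z^n$ and $\beta\in\mathbb Z^r$ set
$$\Phi_{\alpha,\beta}=\prod_{i=1}^n\Big(\frac{M_i}{M'_{i-1}}\Big)^{\alpha_i}\prod_{j=1}^r\Big(\frac{M_{n-j}}{M'_{n-j}}\Big)^{\beta_j}.$$
The absolute value $|\Phi_{\alpha,\beta}|_{\mathbb C}$ also makes sense for real exponents. Row and column operations show that
$$\Phi_{\alpha,\beta}(bg\tilde b')=b^\alpha\,b'^{-\beta}\,\Phi_{\alpha,\beta}(g),\qquad b\in B_n^-,\ b'\in B_r^-.\tag{2.1}$$

**Lemma 2.2.** *For $t=(t_{ij})_{i+j\le n}\in(\mathbb C^\times)^{e_n}$ put*
$$u=u_1\cdots u_r,\qquad u_j=1+\sum_{i=1}^{n-j}t_{ij}E_{i+j-1,\,i+j}.$$
*This parametrizes bijectively the subset of $N_n$ on which no $M_{k,c}$ vanishes, and*
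$$u_{k,k+1}=\sum_{i+j=k+1}t_{ij},\qquad \Phi_{\alpha,\beta}(u)=\prod t_{ij}^{\alpha_i+\beta_j},\qquad du=\prod|t_{ij}|_{\mathbb C}^{\,n+1-i-j}\,d^\times t_{ij}.$$

*Proof.* The first formula is clear. The product $u_1\cdots u_c$ vanishes above its $c$-th superdiagonal, and its $(i,i+c)$-entry is $t_{i1}\cdots t_{ic}$. The remaining factors lie in $\mathrm{diag}(1_c,N_{n-c})$, so they do not change $M_{k,c}$. Hence
$$M_{k,c}(u)=\prod_{i\le k,\ j\le c}t_{ij}.$$
This gives the second formula. It also shows that $t\mapsto(M_{k,c})_{k,c\ge1}$ is an automorphism of the torus $(\mathbb C^\times)^{e_n}$.

On $N_n$, the minor $M_{k,c}$ equals $M_{k-1,c}\,u_{k,k+c}$ plus a polynomial in lexicographically earlier entries. So non-zero values of the minors determine $u$, and the Jacobian of $u\mapsto(M_{k,c})$ is $\prod M_{k-1,c}$. Therefore $du=\prod|M_{k,c}/M_{k-1,c}|_{\mathbb C}\prod d^\times t_{ij}$, which is the third formula. ∎

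### 2.2. A beta integral on the Hermitian cone

For $x\in\mathrm{GL}_k$ and $\alpha\in\mathbb R^k$, write $\Delta^x_\alpha(P)=\Delta_\alpha(xPx^*)$. Gindikin's formulas [FK, Ch. VII] read
$$\int_{\Omega_k}e^{-\mathrm{tr}(PY^{-1})}\Delta^x_\alpha(P)\,d^\times P=\Gamma^+(\alpha)\Delta^x_\alpha(Y),\qquad\Gamma^+(\alpha)=\pi^{e_k}\prod_i\Gamma(\alpha_i-i+1),\tag{2.3}$$
$$\int_{\Omega_k}e^{-\mathrm{tr}(PY^{-1})}\Delta^x_\alpha(Y)\,d^\times Y=\Gamma^-(\alpha)\Delta^x_\alpha(P),\qquad\Gamma^-(\alpha)=\pi^{e_k}\prod_i\Gamma(-\alpha_i-k+i).\tag{2.4}$$
They hold whenever the arguments of the gamma functions are positive.

To verify (2.3), reduce by invariance to $x=Y=1$ and put $P=bb^*$ with $b\in B_k^-$ of positive diagonal. The integral then factors over the entries of $b$. Formula (2.4) follows by inverting the matrices and reversing the order of the basis.

For $\alpha$ of any length put $\gamma(\alpha)=\prod_{i<k}\Gamma(1+\alpha_k-\alpha_i-k+i)$.

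**Proposition 2.5.** *Let $\alpha\in\mathbb R^n$ and $\beta\in\mathbb R^r$, and put $c_{ij}=\alpha_i+\beta_j+n+1-i-j$. Suppose that $c_{ij}<1$ for $i+j\le n$ and $c_{ij}>0$ for $i+j>n$. If no $M_k(g)$ or $M'_k(g)$ vanishes, then*
$$\Lambda_n(g;\alpha,\beta):=\int_{\Omega_r}\Delta_\alpha(g\tilde Pg^*)\,\Delta_\beta(P)\,d^\times P=C(\alpha,\beta)\,|\Phi_{\alpha,\beta}(g)|_{\mathbb C},$$
*where*
$$C(\alpha,\beta)=\frac{\pi^{e_r}}{\gamma(\alpha)\gamma(\beta)}\prod_{i+j\le n}\Gamma(1-c_{ij})\prod_{i+j>n}\Gamma(c_{ij}).$$

*Proof.* We use induction on $n$. For $n=1$ the cone $\Omega_0$ is a point and the claim is trivial.

Write the first $r$ rows of $g$ as $x\cdot(1_r,z)$ with $x\in\mathrm{GL}_r$ and $z\in\mathbb C^r$. Let $g^\flat$ be the upper right $r\times r$ block of $g$. Then $\det x=M'_r$ and $\det g^\flat=M_r$. Put $\alpha^\flat=(\alpha_1,\dots,\alpha_r)$ and $\beta^\flat=(\beta_2,\dots,\beta_r)$. We compute
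$$\Theta=\int_{\Omega_r}e^{-z^*Y^{-1}z}\,\Delta^x_{\alpha^\flat-\alpha_n}(Y)\,\Delta_{\beta+\alpha_n}(Y)\,d^\times Y$$
in two ways. All integrands are positive, so integrations may be interchanged.

First, expand $\Delta_{\beta+\alpha_n}(Y)$ by (2.3) and integrate over $Y$ by (2.4). Since
$$\Delta_\alpha(g\tilde Pg^*)=|M_n|_{\mathbb C}^{\alpha_n}(\det P)^{\alpha_n}\,\Delta^x_{\alpha^\flat-\alpha_n}(P+zz^*),$$
we obtain
$$\Theta=\frac{\Gamma^-(\alpha^\flat-\alpha_n)}{\Gamma^+(\beta+\alpha_n)}\,|M_n|_{\mathbb C}^{-\alpha_n}\,\Lambda_n(g;\alpha,\beta).$$

Secondly, let $Y'\in\Omega_{r-1}$ be the Schur complement of $Y_{11}$, so that $Y'^{-1}$ is the lower right block of $Y^{-1}$. Then
$$\Delta^x_{\alpha^\flat-\alpha_n}(Y)\,\Delta_{\beta+\alpha_n}(Y)=|M'_r|_{\mathbb C}^{-\alpha_n-\beta_1}\,\Delta^x_{\alpha^\flat+\beta_1}(Y)\,\Delta_{\beta^\flat-\beta_1}(Y').$$
Expand the last factor by (2.3) as an integral over $P\in\Omega_{r-1}$. The exponential becomes $e^{-\mathrm{tr}(RY^{-1})}$, where $R=\mathrm{diag}(0,P)+zz^*$ satisfies $xRx^*=g^\flat\tilde P(g^\flat)^*$. Integrating over $Y$ by (2.4) gives
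$$\Theta=\frac{\Gamma^-(\alpha^\flat+\beta_1)}{\Gamma^+(\beta^\flat-\beta_1)}\,|M'_r|_{\mathbb C}^{-\alpha_n-\beta_1}\,|M_r|_{\mathbb C}^{\beta_1}\,\Lambda_r(g^\flat;\alpha^\flat,\beta^\flat).$$

Comparing the two expressions, we find
$$\Lambda_n(g;\alpha,\beta)=\Big|\frac{M_n}{M'_r}\Big|_{\mathbb C}^{\alpha_n}\Big|\frac{M_r}{M'_r}\Big|_{\mathbb C}^{\beta_1}\frac{\Gamma^+(\beta+\alpha_n)\,\Gamma^-(\alpha^\flat+\beta_1)}{\Gamma^-(\alpha^\flat-\alpha_n)\,\Gamma^+(\beta^\flat-\beta_1)}\,\Lambda_r(g^\flat;\alpha^\flat,\beta^\flat).$$
The gamma functions in the numerator have the arguments $c_{nj}$ and $1-c_{i1}$, for $i,j\le r$. Those in the denominator have the arguments $1-c_{i1}+c_{n1}$ for $i\le r$, and $1-c_{r1}+c_{rj}$ for $2\le j\le r$. All are positive, which justifies the use of (2.3) and (2.4).

The numbers attached to $(\alpha^\flat,\beta^\flat)$ are $c^\flat_{ij}=c_{i,j+1}$. So the induction hypothesis applies, and the quotient of gamma factors above equals $C(\alpha,\beta)/C(\alpha^\flat,\beta^\flat)$. Finally, $M_k(g^\flat)=M_k(g)$ for $k\le r$ and $M'_k(g^\flat)=M'_k(g)$ for $k<r$. The formula follows. ∎

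### 2.3. An iterated Tate integral

Let $\chi(t)=(\bar t/|t|)^{2l}|t|_{\mathbb C}^s$, where $2l$ is a positive odd integer and $0<s<1$. For a Schwartz function $\varphi$ put $\hat\varphi(t)=\int\varphi(z)\psi(-tz)\,dz$. Tate's local functional equation [Ta, §§2.4–2.5] states that
$$\int\hat\varphi(t)\chi(t)\,d^\times t=G(\chi)\int\varphi(z)\chi(z)^{-1}dz,\qquad G(\chi)=\pm\mathrm i\,(2\pi)^{1-2s}\frac{\Gamma(s+l)}{\Gamma(1-s+l)}.\tag{2.6}$$
The sign depends only on $l$.

**Lemma 2.7.** *Let $\chi_1,\dots,\chi_k$ be such characters, with $s_1+\dots+s_k<1$, and let $\varphi\in C_c^\infty(\mathbb C^\times)$. Then*
$$\int\hat\varphi(t_1+\dots+t_k)\prod_i\chi_i(t_i)\,d^\times t_i=\prod_iG(\chi_i)\int\varphi(z)\prod_i\chi_i(z)^{-1}dz,$$
*and the left side converges absolutely.*

*Proof.* The convolution of the functions $|t|_{\mathbb C}^{s_i-1}$ is a finite multiple of $|t|_{\mathbb C}^{s_1+\dots+s_k-1}$. This gives absolute convergence. Put $t'=t_2+\dots+t_k$ and apply (2.6) to $\varphi(z)\psi(-t'z)$. The integral over $t_1$ becomes $G(\chi_1)\,\widehat{\varphi\chi_1^{-1}}(t')$, and we conclude by induction on $k$. ∎

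## 3. Determination of the archimedean factor

We work at one complex place. Forms on $\Omega_n$ are restricted to $\Omega_r$ along $P\mapsto\tilde P$. We fix an orientation of $\Omega_r$ and regard forms of top degree $r^2=e_n+e_r$ as measures.

### 3.1. The cup product of the generators

**Lemma 3.1.** *There is $q\in\mathbb Q^\times$ such that, for all $g\in\mathrm{GL}_n(\mathbb C)$,*
$$T_m(g^\star\omega_\mu\wedge\omega_{\mu'})=q\,\mathrm i^{e_r}\;\overline{\Phi_{2\ell,2\ell'}(g)}\;\Delta_{-\mu-2\rho}(g\tilde Pg^*)\,\Delta_{-\mu'-2\rho'}(P)\,(\det P)^m\,d^\times P.$$

*Proof.* On $\Omega_n$ write $P=yb$, where $b=ay^*$ is upper triangular. Then $P\mathbf v=a^\mu y\mathbf v$ and
$$P^{-1}dP=b^{-1}(y^{-1}dy)\,b+b^{-1}db.$$
On $\mathfrak{gl}_n$ modulo upper triangular matrices, $\mathrm{Ad}(b^{-1})$ has determinant $a^{2\rho}$. So (1.3) can be rewritten as
$$\omega_\mu=\Delta_{-\mu-2\rho}(P)\,(P\mathbf v\otimes\mathbf v)\bigwedge_{i>j}(P^{-1}dP)_{ij}.$$
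With $x=g^*$, it follows that
$$g^\star\omega_\mu=\Delta_{-\mu-2\rho}(gPg^*)\,(Px\mathbf v\otimes x\mathbf v)\bigwedge_{i>j}\big(x^{-1}(P^{-1}dP)\,x\big)_{ij}.$$

Let $J(x)$ be the determinant of the linear map
$$\mathfrak{gl}_r\to\mathbb C^{e_n}\oplus\mathbb C^{e_r},\qquad Y\mapsto\Big(\big(x^{-1}\mathrm{diag}(Y,0)\,x\big)_{i>j},\ (Y_{ij})_{i>j}\Big),$$
and put
$$Q(x)=\phi_m(x\mathbf v\otimes\mathbf v')\,\phi_{-m}(x\mathbf v\otimes\mathbf v')\,J(x).$$
Restricting to $\Omega_r$ and using the equivariance of $\phi_m$, we get
$$T_m(g^\star\omega_\mu\wedge\omega_{\mu'})=Q(g^*)\,\Delta_{-\mu-2\rho}(g\tilde Pg^*)\,\Delta_{-\mu'-2\rho'}(P)\,(\det P)^m\bigwedge_{i,j\le r}(P^{-1}dP)_{ij}.$$
The last wedge product equals $\pm(2\mathrm i)^{e_r}d^\times P$. It remains to identify $Q$.

The group $\mathrm{GL}_r$ has an open orbit on the product of the flag varieties of $\mathbb C^n$ and $\mathbb C^r$. To see this, take the flags spanned successively by $\mathbf e_1+\mathbf e_n,\dots,\mathbf e_r+\mathbf e_n$ and by $\mathbf e_r,\dots,\mathbf e_1$. An element of $\mathfrak{gl}_r$ preserving both is upper and lower triangular, hence diagonal, and the first flag then forces it to vanish. As the product has dimension $r^2$, the orbit is open. Equivalently, $B_n^-\times B_r^-$ has a dense double coset in $\mathrm{GL}_n$.

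Now $J(x)$ is the Jacobian of the orbit map at the pair of flags given by $x$ and $1$, so $J\not\equiv0$. The other two factors of $Q$ are non-zero functions because $V_\mu$ and $V_{\mu'}$ are irreducible.

Put $x={}^tg$ and replace $g$ by $bg\tilde b'$, with $b\in B_n^-$ and $b'\in B_r^-$. The three factors of $Q(x)$ are multiplied by
$$b^\mu b'^{\,m-\mu'},\qquad b^\mu b'^{\,-m-\mu'},\qquad b^{2\rho}b'^{-2\rho'}.$$
By (2.1), the quotient $Q({}^tg)/\Phi_{2\ell,2\ell'}(g)$ is constant on the dense double coset. It is non-zero and defined over $\mathbb Q$, so it lies in $\mathbb Q^\times$. Since $Q(g^*)=\overline{Q({}^tg)}$, the lemma follows. ∎

### 3.2. The local zeta integral

The archimedean integral that occurs in the global theory is
$$Z(s)=\int_{N_r\backslash\Omega_r}T_m(\mathbf W^+_\mu\wedge\mathbf W^-_{\mu'})\,(\det P)^{s-\frac12-m}.$$
Here the integrand is an $N_r$-invariant measure, which is divided by the Haar measure of $N_r$. By Lem. 1.5 the integral converges for $\mathrm{Re}\,s\gg0$.

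**Theorem 3.2.** *There is $q'\in\mathbb Q^\times$ such that*
$$Z(s)=q'\,\mathrm i^{e_n}(2\pi\mathrm i)^{e_r}(2\pi)^{(1-2s)e_n}\prod_{i,j}\Gamma(s+|\ell_{ij}|).$$
*In particular, $Z(\frac12+m)\in\mathrm i^{e_n}(2\pi\mathrm i)^{e_r-2me_n}\,\mathbb Q^\times$.*

*Proof.* Fix $0<\epsilon<1/(2n^2)$, and define $Z_\epsilon(s)$ in the same way from the forms (1.4). Put
$$s_{ij}=s-\epsilon(\rho_i+\rho'_j),\qquad\alpha=-\mu-(2+\epsilon)\rho,\qquad\beta=-\mu'-(2+\epsilon)\rho'+s-\tfrac12.$$
Then $|s_{ij}-s|<n\epsilon$, and the numbers of Prop. 2.5 are $c_{ij}=s_{ij}-\ell_{ij}$.

*Step 1: Unfolding.* Inserting the integral that defines $\mathbf W^-_{\mu',\epsilon}$ gives
$$Z_\epsilon(s)=\int_{\Omega_r}T_m(\mathbf W^+_{\mu,\epsilon}\wedge\omega_{\mu',\epsilon})\,(\det P)^{s-\frac12-m}.\tag{3.3}$$
To justify this, write $P=hh^*$ with $h=u'a$, where $u'\in N_r$ and $a$ is positive diagonal. The integrand is a finite sum of terms
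$$W(\tilde h)\,f'(h)\,|\det h|_{\mathbb C}^{s-1/2}\,|a|_{\mathbb C}^{-2\rho'}\,du'\,d^\times a,$$
with $W$ and $f'$ components of the two forms. By Lem. 1.5, the integral of the absolute value is at most a constant times
$$\int\prod_{k=1}^r|a_k|_{\mathbb C}^{\mathrm{Re}\,s_{kk}}(1+a_k/a_{k+1})^{-\nu}\,d^\times a,\qquad a_n=1.$$
So (3.3) converges absolutely and is holomorphic for $\mathrm{Re}\,s>n\epsilon$.

*Step 2: Evaluation for small $s$.* Let $s$ be real with $n\epsilon<s<1/n-n\epsilon$, so that $0<s_{ij}<1/n$. Put
$$\mathcal F(u,P)=\overline{\Phi_{2\ell,2\ell'}(u)}\;\Delta_\alpha(u\tilde Pu^*)\,\Delta_\beta(P),$$
and for $z\in(\mathbb C^\times)^r$ consider the iterated integral
$$H(z)=\int_{\Omega_r}\Big(\int_{N_n}\psi\Big(-\sum_kz_ku_{k,k+1}\Big)\mathcal F(u,P)\,du\Big)d^\times P.$$
By Lem. 3.1, the inner integral converges absolutely, being a combination of Jacquet integrals, and
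$$Z_\epsilon(s)=q\,\mathrm i^{e_r}H(1,\dots,1).$$
The double integral does not converge absolutely. We therefore average over $z$ before changing the order of integration.

Choose a diagonal $h\in\mathrm{GL}_r$ with $h_k/h_{k+1}=z_k$, where $h_n=1$. The substitution
$$(u,P)\mapsto\big(\tilde h^{-1}u\tilde h,\ h^{-1}P(h^*)^{-1}\big)$$
replaces $z$ by $(1,\dots,1)$ and multiplies $\mathcal F\,du\,d^\times P$ by a continuous character of $h$. By Step 1, $H$ is therefore continuous, and the $L^1(\Omega_r)$-norm of the inner integral is locally bounded in $z$. For $\varphi(z)=\prod\varphi_k(z_k)$ with $\varphi_k\in C_c^\infty(\mathbb C^\times)$, two applications of Fubini's theorem give
$$\int\varphi(z)H(z)\,dz=\int_{\Omega_r}\int_{N_n}\prod_k\hat\varphi_k(u_{k,k+1})\,\mathcal F(u,P)\,du\,d^\times P.\tag{3.4}$$

By (1.10) for $m=0$, the hypotheses of Prop. 2.5 hold. Together with Lem. 2.2, that proposition yields
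$$\Big(\int_{\Omega_r}\mathcal F(u,P)\,d^\times P\Big)du=C(\alpha,\beta)\prod_{i+j\le n}\chi_{ij}(t_{ij})\,d^\times t_{ij},\qquad\chi_{ij}(t)=(\bar t/|t|)^{2\ell_{ij}}|t|_{\mathbb C}^{s_{ij}}.$$
The same formula holds with $|\mathcal F|$ and $|\chi_{ij}|$ in place of $\mathcal F$ and $\chi_{ij}$. Since $u_{k,k+1}=\sum_{i+j=k+1}t_{ij}$, we may apply Lem. 2.7 for each $k$. It shows that the right side of (3.4) converges absolutely and equals
$$C(\alpha,\beta)\prod_{i+j\le n}G(\chi_{ij})\int\varphi(z)\prod_{i+j\le n}\chi_{ij}(z_{i+j-1})^{-1}\,dz.$$

Letting $\varphi$ concentrate at $(1,\dots,1)$, we obtain $H(1,\dots,1)=C(\alpha,\beta)\prod G(\chi_{ij})$. The denominator of $G(\chi_{ij})$ cancels the factor $\Gamma(1-c_{ij})$ of $C(\alpha,\beta)$. Hence
$$Z_\epsilon(s)=\pm\frac{q\,\mathrm i^{e_n}(\pi\mathrm i)^{e_r}}{\gamma(\alpha)\gamma(\beta)}\prod_{i+j\le n}(2\pi)^{1-2s_{ij}}\prod_{i,j}\Gamma(s_{ij}+|\ell_{ij}|).\tag{3.5}$$

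*Step 3: Passage to $\epsilon=0$.* The factor $\gamma(\alpha)\gamma(\beta)$ does not depend on $s$. Both sides of (3.5) are holomorphic for $\mathrm{Re}\,s>n\epsilon$, so they agree on this half-plane.

For $\mathrm{Re}\,s\gg0$, the uniform bound of Lem. 1.5 and dominated convergence give $Z_\epsilon(s)\to Z(s)$ as $\epsilon\to0$. At the same time, $\gamma(\alpha)\gamma(\beta)$ tends to the positive integer
$$\prod_{i<k}(\ell_i-\ell_k)!\;\prod_{j<k}(\ell'_j-\ell'_k)!.$$
This proves the formula. At $s=\frac12+m$, all the numbers $s+|\ell_{ij}|$ are positive integers, which gives the last assertion. ∎

## 4. Proof of the main theorem

We prove (1.9). Fix $\sigma\in\mathrm{Aut}(\mathbb C/F^{Gal})$.

### 4.1. The non-archimedean integrals

Let $\delta=\mathrm{diag}(1,-1,1,\dots)\in\mathrm{GL}_r(\mathbb Z)$. At a finite place $v$, give $\mathrm{GL}_r(\mathcal O_v)$ volume $1$. For $\psi_v$-Whittaker functions $\xi_v$ and $\xi'_v$ of $\Pi_v$ and $\Pi'_v$, put
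$$\Psi_v(\xi_v,\xi'_v)=\int_{N_r(F_v)\backslash\mathrm{GL}_r(F_v)}\xi_v(\tilde h)\,\xi'_v(\delta h)\,|\det h|_v^{s-1/2}\,dh.$$
This is a Laurent series in $q_v^{1/2-s}$, where $q_v$ is the order of the residue field. Each coefficient is a finite sum of values of $\xi_v(\tilde h)\xi'_v(\delta h)$ with rational weights. The substitution $h\mapsto t_\sigma\mathbf t_r^{-1}h$ therefore gives, coefficient by coefficient,
$$\Psi_v({}^\sigma\xi_v,{}^\sigma\xi'_v)=\sigma\big(\omega_{\Pi'_v}(t_\sigma)\,\Psi_v(\xi_v,\xi'_v)\big).\tag{4.1}$$

We choose test vectors as follows.

- For $v\in S$, the functions $h\mapsto\xi_v(\tilde h)$ include all smooth $\psi_v$-equivariant functions with compact support modulo $N_r(F_v)$ [GK]. So we can make $\Psi_v$ a non-zero constant.
- For $v\notin S$, we take spherical vectors, normalized to be $1$ at the identity if $\psi_v$ is unramified. In that case $\Psi_v=L(s,\Pi_v\times\Pi'_v)$ [JS]. If $\psi_v$ is ramified, a diagonal left translation reduces to that case and multiplies $\Psi_v$ by a non-zero monomial.

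Thus $\prod_v\Psi_v=\kappa(s)L^S(s,\Pi\times\Pi')$, where $\kappa(s)$ is the product of the lowest-order terms of the $\Psi_v$. Almost all of these terms are $1$.

Write $\xi=\otimes\xi_v$ and $\xi'=\otimes\xi'_v$. By (4.1), ${}^\sigma\xi$ and ${}^\sigma\xi'$ are test vectors of the same kind for $({}^\sigma\Pi,{}^\sigma\Pi')$. Let $\kappa$ and $\kappa_\sigma$ be the values of $\kappa(s)$ at $s=\frac12+m$ for the two pairs. Since $q_v^{-m}$ is rational, (4.1) and (1.2) give
$$\sigma\big(\kappa\,\mathcal G(\omega_{\Pi'_f})\big)=\kappa_\sigma\,\mathcal G(\omega_{{}^\sigma\Pi'_f})\ne0.\tag{4.2}$$

### 4.2. The modular symbol

Let $K_f\subset\mathrm{GL}_r(\mathbb A_{F,f})$ be a neat compact open subgroup fixing $\xi$ and $\xi'$. The manifold
$$X=\mathrm{GL}_r(F)\backslash\mathrm{GL}_r(\mathbb A_F)/U(r)^dK_f$$
is oriented and has dimension $d(e_n+e_r)$. At suitable finite levels it maps to $S_r$, and properly to $S_n$. By the product formula, $T=\|\det h_f\|^m\bigotimes_{v\mid\infty}T_m$ pairs the two local systems on $X$ into the constant one. This pairing is defined over $F^{Gal}$. Put
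$$\mathcal P(\xi,\xi')=\int_XT(\eta_\xi\wedge\eta_{\xi'}).$$

The form $\eta_\xi$ is rapidly decreasing and $\eta_{\xi'}$ has moderate growth. Rapidly decreasing forms compute cohomology with compact support [Bo, §5]. Hence $\eta_\xi$ defines a class in $H_c^{de_n}(S_n,\mathcal E)$, and $\mathcal P(\xi,\xi')$ is the Poincaré pairing on $X$ of this class with $[\eta_{\xi'}]$.

Relation (1.8) also holds for the compactly supported classes. Indeed, the difference of its two sides defines an equivariant map from ${}^\sigma\Pi_f$ to the kernel of $H_c^{de_n}\to H^{de_n}$, which is a quotient of boundary cohomology. Every constituent of boundary cohomology occurs in a representation induced from an automorphic representation of a proper Levi subgroup. By the classification theorem of Jacquet–Shalika [JS, II, Thm. 4.4], none is the finite part of a cuspidal representation. So the difference vanishes.

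As the Poincaré pairing commutes with $\sigma$, we conclude that
$$\sigma\Big(\frac{\mathcal P(\xi,\xi')}{p(\Pi)\,p(\Pi')}\Big)=\frac{\mathcal P({}^\sigma\xi,{}^\sigma\xi')}{p({}^\sigma\Pi)\,p({}^\sigma\Pi')}.\tag{4.3}$$

### 4.3. Conclusion

Insert $\|\det h\|^{s-1/2-m}$ into the integral $\mathcal P(\xi,\xi')$. In terms of components, the result is a finite sum of global Rankin–Selberg integrals. These are entire because $\Pi$ is cuspidal. For $\mathrm{Re}\,s\gg0$, the Fourier expansion of the cusp forms unfolds them into integrals of Whittaker functions over $N_r(\mathbb A_F)\backslash\mathrm{GL}_r(\mathbb A_F)$, cf. [CPS]. This gives
$$\pm\,\mathrm{vol}(K_f)^{-1}\,|D_F|^{-e_n/2}\prod_{v\mid\infty}Z_v(s)\cdot\kappa(s)\,L^S(s,\Pi\times\Pi').$$
Here left translation by $\delta$ converts $\psi$-Fourier coefficients into $\psi^{-1}$-Fourier coefficients, and $\delta^\star\mathbf W^+_{\mu'}=\pm\mathbf W^-_{\mu'}$. The factor $|D_F|^{-e_r/2}$ of $[\Pi'_\infty]$ has cancelled against the same factor in the measure of $N_r(F_\infty)$, by which we divide.

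Continue to $s=\frac12+m$. By Thm. 3.2,
$$\mathcal P(\xi,\xi')=c\,(2\pi\mathrm i)^{d(e_r-2me_n)}\,\kappa\,L^S(\tfrac12+m,\Pi\times\Pi'),\qquad c\in\big(\mathrm i^d|D_F|^{-1/2}\big)^{e_n}\,\mathbb Q^\times.$$
By (1.1), $\sigma$ fixes $c$. Moreover, $c$ depends only on $K_f$ and the archimedean data, so it is the same for the twisted pair. Since
$$d(2me_n-e_r)=mdn(n-1)-\tfrac12d(n-1)(n-2),$$
the last identity reads
$$\frac{\mathcal P(\xi,\xi')}{p(\Pi)\,p(\Pi')}=c\cdot\kappa\,\mathcal G(\omega_{\Pi'_f})\cdot\mathcal R(\Pi,\Pi').$$
Apply $\sigma$ and compare with the same identity for $({}^\sigma\Pi,{}^\sigma\Pi')$. By (4.2) and (4.3) we obtain (1.9). This proves Thm. A. ∎
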